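\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rca}{\mathbf{RCA}_0}
\newcommand{\aca}{\mathbf{ACA}_0}
\newcommand{\wkl}{\mathbf{WKL}_0}
\newcommand{\isig}{\mathbf{I}\Sigma^0}
\newcommand{\fp}{\mathbf{FP}}
\newcommand{\plim}{\Pi^{\mathrm{lim}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\halt}{\mathrm{stop}}

\title[Fixed points of ptykes in all finite types]{Fixed points of ptykes in all finite types,\\ over recursive comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

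\begin{abstract}
A.~Freund has proved that $\Pi^1_2$-induction along~$\N$ is equivalent, over~$\aca$, to the statement that each normal $2$-ptyx has a dilator as a fixed point. We extend his theorem to all higher finite types and determine the exact strength over~$\rca$. For a type of level $n-1\geq1$, the fixed point principle is equivalent over~$\rca$ to a version of $\Pi^1_n$-induction in which the quantifiers range over $\Delta^0_2$-functions. Over~$\aca$ this is the usual principle of $\Pi^1_n$-induction. Over~$\rca$ it has the same $\Pi^1_1$-consequences as $\Sigma^0_{n+2}$-induction. All these principles together do not prove $\Pi^1_1$-induction, even with weak K\H{o}nig's lemma. Our main tool is a representation of ptykes of arbitrary finite type by trees.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of J.-Y.~Girard~\cite{girard87} and J.~Hirst~\cite{hirst}, arithmetical comprehension holds precisely if ordinal exponentiation preserves well foundedness. The equivalence is provable in~$\rca$ (see~\cite{simpson} for reverse mathematics). Well ordering principles of this kind are $\Pi^1_2$-statements. To reach a higher complexity, one quantifies over Girard's dilators~\cite{girard-pi2}, which are uniform transformations of well orders. Beyond these lie the ptykes~\cite{girard-book2,girard-normann,girard-ressayre}, which transform dilators, transformations of dilators, and so on through the finite types.

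In this setting, induction corresponds to the existence of fixed points. A.~Freund and M.~Rathjen~\cite{freund-rathjen} have characterized $\Pi^1_1$-bar induction by derivatives of normal dilators, and Freund~\cite{freund-single} has characterized $\Pi^1_1$-induction by single fixed points. Our starting point is his result on the next level. A morphism of predilators is a segment if the ranges of its components are initial segments, and a $2$-ptyx is normal if it preserves segments. According to~\cite[Theorem~6.7]{freund-pilot}, the theory~$\aca$ proves that $\Pi^1_2$-induction along~$\N$ holds if, and only if, each normal $2$-ptyx has a fixed point that is a dilator.

Two questions arise. What happens at higher types? And what is the strength over~$\rca$, the customary base theory for well ordering principles? For derivatives, the base theory can be lowered because the principle itself implies arithmetical comprehension~\cite{freund-note}. We will see that this is false for fixed points. Over~$\rca$, well ordering principles for single dilators have been studied in~\cite{buriola,freund-zoo,uftring}, but we know of no corresponding analysis for ptykes.

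We answer both questions. To state the result, note that $\aca$ allows us to write a $\Pi^1_n$-formula with $n\geq 2$ by means of $n-1$ alternating quantifiers over functions that code well founded relations, followed by one number quantifier. Now let these quantifiers range over limit functions, i.\,e., over pointwise limits of sequences of functions. Also replace well foundedness by the existence of a limit function that assigns ranks in a well order. The resulting formulas form the class~$\plim_n$ (Definition~\ref{def:formulas}). For each $n\geq2$ and each finite type~$\tau$ of level~$n-1$, Theorem~\ref{thm:main} shows that $\rca$ proves the equivalence between
\begin{enumerate}[label=(\roman*)]
\item induction along~$\N$ for $\plim_n$-formulas,
\item the statement that each normal ptyx~$P$ of type $\tau\to\tau$ admits a ptyx $E\cong P(E)$.
\end{enumerate}
In terms of the usual formula classes, this has the following consequences.
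\begin{enumerate}[label=(\alph*)]
\item Over~$\aca$, statement~(ii) is equivalent to $\Pi^1_n$-induction (Corollary~\ref{cor:aca}). Freund's theorem is the case where $\tau$ is the type of dilators.
\item Over~$\rca$, statement~(ii) implies $\Sigma^0_{n+2}$-induction and is $\Pi^1_1$-conservative over it (Theorem~\ref{thm:conservative}). For $2$-ptykes we get $\Sigma^0_4$-induction.
\item The theory $\wkl$ with~(ii) for all~$\tau$ does not prove $\Pi^1_1$-induction (Theorem~\ref{thm:model}). So the class $\plim_n$ in~(i) cannot be replaced by~$\Pi^1_n$.
\end{enumerate}
We also show that (ii) fails for every larger class of ptykes that is closed under composition (Proposition~\ref{prop:normality}). In this sense, normality is the optimal hypothesis.

Let us describe the proof and its sources. Section~\ref{sect:trees} introduces categories of trees and shows that the functors from such a category to linear orders form a category of the same kind. Hence ptykes of all finite types are given by trees. For dilators this is Girard's representation by dendroids~\cite[Section~6]{girard-pi2}, in a form close to the dendrograms of H.~Jeon~\cite{jeon}. In Section~\ref{sect:branches} we characterize the trees that represent ptykes, by a local and a global condition. The local one says that certain sets of siblings are well ordered. The global one concerns branches that are limit functions. In Section~\ref{sect:formulas} we show that it is $\plim_n$-complete, by adapting the completeness argument of Girard and D.~Normann (see~\cite[Annex~8.E]{girard-book2} and~\cite[Section~5]{freund-pilot}).

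For the implication from~(ii) to~(i) we follow the strategy of~\cite{freund-pilot}: the induction step is turned into a ptyx, which is then majorized by a normal one. The converse needs a new argument, since (i) does not directly apply to the statement that the $k$-th iterate of~$P$ is a ptyx. We first show that each iterate can be embedded into a ptyx by a limit function. Given this, the local condition follows by an arithmetical induction.

\section{Categories of trees}\label{sect:trees}

In this section we show that functors on trees are themselves represented by trees. We work in~$\rca$, and all constructions are computable, uniformly in their data.

\begin{definition}
A \emph{signature}~$S$ is a computable rooted tree of \emph{sorts}, with a computable equivalence relation under which equivalent sorts have the same parent. The leaves other than the root are called \emph{terminal}. We demand that they form a computable set, and that each sort other than the root has a terminal descendant (possibly itself).

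An \emph{$S$-tree} is a rooted tree $X\subseteq\N$ with a map into~$S$ that preserves parents and sends the root, and no other node, to the root. The children of a given node with sorts in a given equivalence class form a \emph{row}, and $X$ comes with a linear order on each row. A node is terminal if its sort is. We call $X$ \emph{proper} if each node other than the root has a terminal descendant. An \emph{embedding} is an injection that preserves sorts, parents and the orders on rows. For embeddings $f,g:X\to Y$, we write $f\leq g$ if $f(a)\leq g(a)$ holds whenever $f$ and $g$ agree on the parent of~$a$.
\end{definition}

Subtrees contain the root and are closed under parents. The \emph{trivial} tree~$0$ has no further nodes. A \emph{gap} of a finite tree is a position where a node can be added. It is given by a node~$u$, an equivalence class of children of the sort of~$u$, and a cut in the corresponding row, which may be empty. The product $S_1\times\dots\times S_r$ of signatures results from the disjoint union by identifying the roots. Its trees amount to tuples of $S_i$-trees, which we call their components.

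\begin{definition}\label{def:functor}
An \emph{$S$-functor} is a functor~$P$ from proper $S$-trees to linear orders (both with embeddings as morphisms), together with a natural assignment of finite proper subtrees $\supp(x)\subseteq X$ to the elements $x\in P(X)$, such that
\begin{enumerate}[label=(\roman*)]
\item $x$ lies in the range of $P(f)$ if $\supp(x)$ is contained in the range of~$f$,
\item $f\leq g$ implies $P(f)(x)\leq P(g)(x)$ for all~$x$.
\end{enumerate}
The morphisms between $S$-functors are the natural transformations.
\end{definition}

As in~\cite{freund-pilot}, the support condition~(i) takes the place of the requirement that direct limits and pullbacks are preserved. It allows us to code~$P$ by its restriction to finite trees. Condition~(ii) is called monotonicity.

Fix an $S$-tree~$U$ in which each row is a copy of~$\Q$ where all sorts from the relevant class are dense. This tree is proper, and every $S$-tree embeds into it. By a back-and-forth construction, it is homogeneous: each isomorphism between finite subtrees extends to a computable automorphism. Write $G$ for the group of automorphisms and $G_C$ for the pointwise stabilizer of a finite subtree~$C$. We identify the gaps of~$C$ with the corresponding open intervals in rows of~$U$.

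For an $S$-functor~$P$, the group $G$ acts on $P(U)$ by order automorphisms. As finite trees are rigid, we have $gx=hx$ precisely if $g$ and $h$ agree on $\supp(x)$. Hence $\supp(x)$ consists of the nodes that are fixed by the stabilizer of~$x$. It follows that equivariant embeddings $P(U)\to P'(U)$ preserve supports. By homogeneity, they correspond to the natural transformations from~$P$ to~$P'$. For $x,y\in P(U)$ we put
\begin{equation*}
x\approx_Cy\quad:\Leftrightarrow\quad gx\leq y\leq hx\text{ for some }g,h\in G_C.
\end{equation*}
This is an equivalence relation with convex and $G_C$-invariant classes. It is decidable, because a copy of $\supp(x)$ over~$C$ has only finitely many possible positions relative to $C\cup\supp(y)$. The class of~$x$ is a singleton precisely if $\supp(x)\subseteq C$. The following lemma shows that one node takes priority in all other cases.

\begin{lemma}\label{lem:leading}
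Assume $\supp(x)\not\subseteq C$, and let $N$ be the set of nodes in $\supp(x)\setminus C$ with parent in~$C$.
\begin{enumerate}[label=(\alph*)]
\item There is a unique $v=v_C(x)\in N$ such that $v<gv$ implies $x<gx$ for $g\in G_C$.
\item If $y\approx_Cx$, then $v_C(x)$ and $v_C(y)$ lie in the same gap of~$C$, and $v_C(x)<v_C(y)$ implies $x<y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Uniqueness holds because an element of~$G_C$ can move one given node of~$N$ up and another one down. For existence, let the cone of $w\in N$ be the set of its descendants in $\supp(x)$. Given distinct $v,w\in N$, call $(g,h)\in G_C^2$ a $(v,w)$-exchange if $g$ and $h$ agree on all other cones, we have $gv<hv$ and $hw<gw$, and the intervals $[gv,hv]$ and $[hw,gw]$ are disjoint. These conditions determine the relative position of the two copies of $\supp(x)$. So the order between $gx$ and $hx$ is the same for all $(v,w)$-exchanges.

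For each $w\in N$, pick $g_w\in G_C$ that moves $w$ slightly up and fixes the other cones. Choose $v$ such that $g_vx$ is as large as possible. Since $(g_w,g_v)$ is a $(v,w)$-exchange for $w\neq v$, every such exchange $(g,h)$ satisfies $gx<hx$.

Now assume $v<gv$. The map $m(w):=\min(w,gw)$ is strictly increasing on the nodes of $N$ in each gap, and $m(v)=v$. Start with the identity and go through $N\setminus\{v\}$, in increasing order within each gap. At~$w$, move the image of~$w$ to a node of the same sort slightly below~$m(w)$, and move the image of~$v$ slightly up. If the displacements are small enough, the order of the images is preserved at all times. So each step can be realized by a $(v,w)$-exchange. We arrive at an $h\in G_C$ with $x\leq hx$ and $hw<gw$ for all $w\in N$. On $\supp(x)$ we have $h\leq g$ and $h\neq g$, so that monotonicity yields $hx<gx$.

(b) Let $I$ be the gap of $v=v_C(x)$, and let $I_0\subseteq I$ consist of the nodes with the same sort as~$v$. By~(a), $gv<hv$ implies $gx<hx$ for $g,h\in G_C$. Given $y\approx_Cx$, set
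\begin{align*}
I^-&:=\{a\in I_0\mid gx<y\text{ for all $g\in G_C$ with }gv=a\},\\
I^+&:=\{a\in I_0\mid gx>y\text{ for all $g\in G_C$ with }gv=a\}.
\end{align*}
These are disjoint initial and final segments of~$I_0$, and at most one point lies in neither. They are nonempty because of $y\approx_Cx$. The finite set $\supp(y)\cap I$ divides $I$ into open intervals. The group $G_{C\cup\supp(y)}$ preserves $I^-$ and $I^+$, and it acts transitively on the points of $I_0$ in each interval. Hence there is a unique $w(y)\in\supp(y)\cap I$ such that the points of $I_0$ below it lie in~$I^-$ and those above it lie in~$I^+$. The map $w$ is $G_C$-equivariant on the class of~$x$. If $w(y)<w(z)$, we find $g\in G_C$ with $w(y)<gv<w(z)$ and get $y<gx<z$. By the uniqueness in~(a) we have $w(y)=v_C(y)$, and the claim follows.
\end{proof}

An \emph{enumerated tree} is an $S$-tree on a set $\{0,\dots,k\}$ in which parents are smaller than their children.

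\begin{definition}\label{def:words}
The signature $S^+$ consists of a root, the pairs $(C,I)$ of an enumerated tree and one of its gaps, and the pairs $(C,\halt)$ for proper enumerated trees~$C$. If $C$ has last node $k>0$, the parent of a pair $(C,\cdot)$ consists of $C\setminus\{k\}$ and the gap that contains~$k$. Otherwise the parent is the root. Two pairs are equivalent if their first components coincide.

Let $T$ be an $S^+$-tree and $X$ an $S$-tree. Write $C(t)$ for the first component of the sort of~$t\in T$. A \emph{partial word} is a sequence
\begin{equation*}
t_0\,a_1\,t_1\dots a_k\,t_k,
\end{equation*}
where $t_0,\dots,t_k$ is a path in $T$ that begins at a child of the root and $i\mapsto a_i$ determines an embedding $C(t_k)\to X$. It is a \emph{word} if $t_k$ is terminal, i.\,e., has a sort $(C,\halt)$. Let $T(X)$ be the set of words with the lexicographic order.
\end{definition}

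The order is well defined, because no word properly extends another, and the first letters at which two words differ lie in a common row of~$T$ or of~$X$. Embeddings of $X$ act on the letters~$a_i$. These letters form the support, together with the root. Monotonicity holds since each $a_i$ is a child of the root or of an earlier letter. So $T(\cdot)$ is an $S$-functor. Embeddings of~$T$ act on the letters~$t_i$ and induce natural transformations.

\begin{theorem}\label{thm:trees}
The map $T\mapsto T(\cdot)$ is an equivalence between the categories of proper $S^+$-trees and of $S$-functors. Under it, $f\leq g$ corresponds to the pointwise order on natural transformations.
\end{theorem}
\begin{proof}
Consider an $S$-functor~$P$ and $x\in P(U)$. Let $C_0(x)$ be trivial. As long as $C_i(x)\neq\supp(x)$, put
\begin{equation*}
a_{i+1}(x):=v_{C_i(x)}(x),\qquad C_{i+1}(x):=C_i(x)\cup\{a_{i+1}(x)\}.
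\end{equation*}
This process commutes with~$G$ and ends with some $C_k(x)=\supp(x)$. For $i\leq k$, let $K_i(x)$ be the class of $x$ under $\approx_{C_i(x)}$, and let $t_i(x)$ be the $G$-orbit of
\begin{equation*}
(a_1(x),\dots,a_i(x),K_i(x)).
\end{equation*}
Equality of such orbits is decidable, so we can code them by numbers. Together with a root, they form a tree~$T_P$ with paths $t_0(x),\dots,t_k(x)$. Parents are well defined due to $K_{i+1}(x)\subseteq K_i(x)$. The sort of $t_i(x)$ consists of the enumerated tree given by $a_1(x),\dots,a_i(x)$ and the gap of $a_{i+1}(x)$, or $\halt$ if $i=k$. By Lemma~\ref{lem:leading}(b), it only depends on the orbit.

Each node in the row of $t_i(x)$ has a unique representative $(a_1(x),\dots,a_i(x),K)$. Existence holds by homogeneity, as the enumerated trees coincide. Uniqueness holds because $G_{C_i(x)}$ preserves each class. We order the row according to the convex sets~$K$. By equivariance, the result does not depend on~$x$.

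Now map $x$ to the word $t_0(x)a_1(x)\dots a_k(x)t_k(x)\in T_P(U)$. This map is equivariant, surjective by homogeneity, and injective since $K_k(x)=\{x\}$. It preserves the order: if two words first differ at a letter~$t_i$, this holds by definition of the order on rows, and otherwise it holds by Lemma~\ref{lem:leading}(b). Thus we get $P\cong T_P(\cdot)$.

An equivariant embedding $\mu:P(U)\to P'(U)$ preserves supports and the nodes $v_C(x)$, and it preserves and reflects the relations~$\approx_C$. So $t_i(x)\mapsto t_i(\mu x)$ is an embedding $T_P\to T_{P'}$, and it is the only one that induces~$\mu$.

Next, let $P=T(\cdot)$ for a proper~$T$, and let $x=t_0a_1\dots a_kt_k$. Inductively we get $a_i(x)=a_i$, and $K_i(x)$ consists of the words that begin with $t_0a_1\dots a_it_i$. Indeed, this set is convex and invariant under $G_{C_i(x)}$, and for $i<k$ we can pass any of its elements by moving $a_{i+1}$ in its gap. As $T$ is proper, each node other than the root occurs in a word. Hence $t_i(x)\mapsto t_i$ identifies $T_P$ with~$T$. The claim about $f\leq g$ follows from the same fact and the definition of the lexicographic order.
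\end{proof}

\section{Ptykes of finite type}\label{sect:ptykes}

We now iterate the previous construction, in order to represent ptykes by subsets of~$\N$. We then state the fixed point principle.

The \emph{finite types} are generated by one clause: if $\sigma_1,\dots,\sigma_r$ are types, with $r\geq0$, then so is $\tau=\langle\sigma_1,\dots,\sigma_r\rangle$. It is the type of functors from $\sigma_1\times\dots\times\sigma_r$ to linear orders. Its \emph{level} is the least number above the levels of all~$\sigma_i$. Types will always be fixed in the metatheory. Put
\begin{equation*}
S_\tau:=(S_{\sigma_1}\times\dots\times S_{\sigma_r})^+.
\end{equation*}
By a tree of type~$\tau$ we mean an $S_\tau$-tree. An \emph{argument} for~$\tau$ is a tree for the signature $S_{\sigma_1}\times\dots\times S_{\sigma_r}$.

\begin{definition}
A \emph{preptyx} of type~$\tau$ is a proper tree~$T$ of type~$\tau$. It is a \emph{ptyx} if $T(X)$ is well founded for every good argument~$X$. Here an argument is \emph{good} if all its components are ptykes.
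\end{definition}

By Theorem~\ref{thm:trees}, the preptykes of type~$\tau$ are exactly the monotone functors with supports that send tuples of preptykes of types~$\sigma_i$ to linear orders. We switch freely between trees and functors. In particular, sums of preptykes are defined pointwise. The preptykes of type $o:=\langle\rangle$ are the linear orders. Those of type $\delta:=\langle o\rangle$ are the predilators of~\cite{freund-pilot}, where terminal nodes correspond to elements of the trace.

For $\tau=\langle\sigma_1,\dots,\sigma_r\rangle$, we write $\tau\to\tau$ for $\langle\tau,\sigma_1,\dots,\sigma_r\rangle$. A preptyx $P$ of this type acts as an endofunctor on preptykes of type~$\tau$, with $P(E)(X):=P(E,X)$. This action is computable, and $P$ is a ptyx precisely if it preserves ptykes. In view of~\cite[Lemmas~3.4 and~3.5]{freund-pilot}, the ptykes of type $\delta\to\delta$ are those $2$-ptykes in Freund's sense that are monotone. Lemma~\ref{lem:monotone} will show that this last condition is automatic.

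\begin{definition}
An embedding $D\to E$ of preptykes is a \emph{segment} if the range of each map $D(X)\to E(X)$ is an initial segment. A preptyx of type $\tau\to\tau$ is \emph{normal} if it sends segments to segments. The principle $\fp(\tau)$ states that every normal ptyx $P$ of type $\tau\to\tau$ admits an embedding $P(E)\to E$ for some ptyx~$E$ of type~$\tau$.
\end{definition}

Since preptykes are sets, $\fp(\tau)$ is a single sentence.

\section{Limit branches}\label{sect:branches}

In this section we determine which trees are ptykes, and which trees can be embedded into ptykes in the limit.

Write $f[x]=\langle f(0),\dots,f(x-1)\rangle$. A \emph{limit function}~$f$ is given by a sequence of functions $f_s:\N\to\N$ such that $f_s[x]$ is eventually constant for each~$x$. The eventual value is denoted by~$f[x]$. Note that $f$ need not exist as a set. We similarly speak of limit trees, limit embeddings and so on. Objects without this qualification, and in particular well orders and ptykes, are always sets.

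For the rest of the section we work in $\rca+\isig_2$, where $\isig_k$ stands for $\Sigma^0_k$-induction. We use two standard facts (see~\cite[Section~I.3]{hajek-pudlak} and~\cite[Section~2]{belanger}). First, the limit functions are the total functions that are $\Delta^0_2$-definable with set parameters. Secondly, they form a model of~$\rca$, so that algorithms can be run with limit functions as oracles.

A \emph{limit branch} of a tree of type~$\tau$ is a limit function~$b$ that lists an infinite path $t_0,t_1,\ldots$, beginning at a child of the root. It determines the limit argument $X_b:=\bigcup_iC(t_i)$, which depends only on the sorts along~$b$.

\begin{definition}
A limit relation $\prec$ is \emph{ranked} if there is a limit function $\rho$ into some well order such that $x\prec y$ implies $\rho(x)<\rho(y)$. A limit tree of type~$\tau$ is
\begin{enumerate}[label=(\roman*)]
\item \emph{ranked} if the union of the orders on its rows is ranked,
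\item \emph{bounded} if it has a limit embedding into a ptyx,
\item \emph{sound} if it has no limit branch~$b$ such that $X_b$ is bounded.
\end{enumerate}
An argument has one of these properties if all its components have it.
\end{definition}

\begin{lemma}\label{lem:stabilize}
Consider a preptyx~$T$, a proper argument~$X$ and a descending sequence in~$T(X)$, all computable from a set~$Z$. If no row of $T$ or $X$ contains a $Z$-computable descending sequence, then $T$ has a limit branch~$b$ with a limit embedding $X_b\to X$.
\end{lemma}
\begin{proof}
By $\Sigma^0_2$-induction on~$j$, we show that the first $j$ letters of the given words are eventually defined and constant. Assume this holds for~$j$. The constant part is no word, since the sequence descends strictly. So the next letters exist and form a weakly descending sequence in a single row. It becomes constant, as we could otherwise compute a descending subsequence from~$Z$. The limit $t_0a_1t_1\ldots$ provides the branch and the embedding.
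\end{proof}

The following construction allows us to complete partial words.

\begin{lemma}\label{lem:padding}
Consider an $S$-tree~$X$, a sequence of embeddings $e_s:C_s\to X$, and finite proper trees $F_s\supseteq C_s$. We can compute a tree $X^+\supseteq X$ and extensions $F_s\to X^+$ of the~$e_s$, such that all limit branches of $X^+$ lie in~$X$. If the rows of $X$ are well founded, so are those of~$X^+$. If $X$ is proper or covered by the ranges of the~$e_s$, then $X^+$ is proper.
\end{lemma}
\begin{proof}
Attach a fresh copy of $F_s\setminus C_s$ for each~$s$. Place a new child of an old node directly after the largest node from the range of $e_s$ that must precede it, or at the beginning of the row if there is none. Among new nodes at the same place, those with smaller~$s$ come first. So each place receives an $\N$-indexed sum of finite orders, which preserves well foundedness. Rows of children of new nodes are finite, and a path that leaves~$X$ stays in a single~$F_s$.
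\end{proof}

In particular, every tree has a proper extension with the stated properties: let the $e_s$ be the inclusions of its finite subtrees.

\begin{theorem}\label{thm:criterion}
A preptyx $T$ of type~$\tau$ is a ptyx if, and only if, it is sound and its rows are well founded. From $T$ and a descending sequence in one of its rows, one can compute a good argument~$X$ and a descending sequence in~$T(X)$.
\end{theorem}
\begin{proof}
We use induction on~$\tau$, so that the theorem holds for the components of arguments. In particular, good arguments have well founded rows. Hence the two conditions are sufficient, by Lemma~\ref{lem:stabilize}.

Let $t^0>t^1>\ldots$ lie in a row of~$T$. Then $C:=C(t^s)$ is independent of~$s$. Find terminal descendants $u^s$ of $t^s$. Apply Lemma~\ref{lem:padding} to the tree~$C$, with the identity as~$e_s$ and with $F_s=C(u^s)$. The resulting argument is proper, has well founded rows and has no limit branch, so it is good. The nodes $u^s$ and the extensions of~$e_s$ determine words over it. These agree before the letter $t^s$, and hence they descend.

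It remains to show that $T$ is no ptyx if it has a limit branch~$b$ with a limit embedding of $X_b$ into a good argument~$X$. These data form an infinite sequence $t_0a_1t_1\ldots$ in the limit. By passing to later approximations, we obtain partial words~$w_s$ for $s\geq1$ that converge to this sequence, such that $w_s$ has exactly $s$ letters from~$X$ and begins with the correct letters $t_0a_1t_1$. Write $w_s|j$ for the initial partial word with $j$ letters from~$X$. To record the changes, set
\begin{equation*}
W:=\{(j,s)\mid 1\leq j\leq s,\text{ and }s\leq j+1\text{ or }w_s|(j+1)\neq w_{s-1}|(j+1)\}.
\end{equation*}
Let $(j,s)<(j',s')$ hold if $j<j'$, or if $j=j'$ and $s>s'$. For each~$j$, the second components are bounded by convergence. So $W$ is a well order.

Let $Y$ be the tree whose nodes consist of a node $a\in X$ and a tag from~$W$ for each node on the path to~$a$, including~$a$ and excluding the root. Sorts and parents are inherited from~$X$. A row is ordered by $a$ and then by the tag of~$a$. The tree $Y$ is proper, its rows are well founded, and each of its limit branches projects to one of~$X$ with the same sorts. So $Y$ is good, by the induction hypothesis.

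Lift $w_s$ to a partial word $w_s'$ over~$Y$, by giving its $j$-th letter from~$X$ the tag $(j,s')\in W$ with $s'\leq s$ maximal. To compare $w_s'$ and $w'_{s+1}$, take the least $j$ with $(j,s+1)\in W$. We have $j\leq s$. Also $w_s|j=w_{s+1}|j$, by minimality or, for $j=1$, by the choice of the~$w_s$. The first $j-1$ tags are unchanged and the $j$-th tag decreases. So all words that extend $w'_{s+1}$ lie below all words that extend~$w'_s$. By Lemma~\ref{lem:padding}, we can extend all $w'_s$ to words over an argument $Y^+$, which is good by the induction hypothesis. This yields a descending sequence in~$T(Y^+)$.
\end{proof}

\begin{proposition}\label{prop:bounded}
A limit tree $A$ of type~$\tau$ is bounded if, and only if, it is ranked and sound.
\end{proposition}
\begin{proof}
A ptyx is sound, and it is ranked by the $\N$-indexed sum of its rows. Both properties pull back along limit embeddings.

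Conversely, let $A$ be sound and ranked by $\rho:A\to\alpha$. Fix approximations to $A$ and~$\rho$. Let $B$ be the tree of sequences $\langle(t_i,\sigma_i,\rho_i,s_i)\rangle_{i<k}$ with $\rho_i\in\alpha$ that satisfy two conditions. First, the $\sigma_i$ form a path of sorts that begins at a child of the root. Secondly, for $s_i\leq s\leq k$ the $s$-th approximation asserts that $t_i$ is a node of $A$ with sort~$\sigma_i$, rank~$\rho_i$ and parent~$t_{i-1}$ (the root if $i=0$). The sort of a nonempty sequence is~$\sigma_{k-1}$. Rows are ordered by $\rho_{k-1}$ and then by codes, so they are well founded.

The tree $B$ exists as a set. Along a limit branch of~$B$, each assertion is made at all large stages and is therefore true. So the $t_i$ form a limit branch of~$A$ with the same sorts, which shows that $B$ is sound. By Lemma~\ref{lem:padding} and Theorem~\ref{thm:criterion}, it is contained in a ptyx. We get a limit embedding $A\to B$ if we map a node to the true data along its path, with the least stages $s_i$ from which the approximations to these data are correct.
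\end{proof}

Let us now justify the claim about monotonicity from Section~\ref{sect:ptykes}.

\begin{lemma}\label{lem:monotone}
Let $P$ be a functor on proper arguments for~$\tau$, with supports that satisfy Definition~\ref{def:functor}(i). If $P(X)$ is well founded for all good~$X$, then $P$ is monotone.
\end{lemma}
\begin{proof}
Assume $P(f)(x)>P(g)(x)$ for $f\leq g$, with finite domain~$F$ without loss of generality. Consider the nodes at which $f$ and $g$ differ while they agree on the parent. Change $f$ into $g$ on the descendants of one such node at a time, in decreasing order within each row. All intermediate maps are embeddings, and some step lowers the image of~$x$. So we may assume that there is only one such node~$u$. Form $X$ from $F$ by replacing $u$ and its descendants with $\omega$ consecutive copies. Then $X$ is good, by Theorem~\ref{thm:criterion}. Let $f_i:F\to X$ use the $i$-th copy. Each pair $(f_i,f_{i+1})$ has the same relative position as $(f,g)$. Hence the elements $P(f_i)(x)$ descend, against the assumption.
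\end{proof}

\section{Formulas in the limit}\label{sect:formulas}

In this section we define the classes $\plim_n$ and compare them with the usual ones. We then show that soundness is $\plim_n$-complete for trees of level~$n-1$.

A limit function $f$ codes the relation $x\prec_fy:\Leftrightarrow f(\langle x,y\rangle)=0$, where we use Cantor's pairing function. We call $f$ ranked if $\prec_f$ is ranked. The quantifier $\forall^*f$ ranges over the ranked limit functions.

\begin{definition}\label{def:formulas}
The $\plim_1$-formulas have the form $\forall x\,\theta(f_1[x],\dots,f_l[x])$, where the $f_i$ are variables for limit functions and $\theta$ is a $\Delta^0_1$-relation, which may involve~$x$ as well as number and set parameters. The $\plim_{n+1}$-formulas have the form $\forall^*f\,\neg\varphi$ with $\varphi\in\plim_n$. By $\plim_n$-induction we mean induction along~$\N$ for the $\plim_n$-formulas without free variables for limit functions.
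\end{definition}

Any limit function $g$ is represented by $g+1$, which is ranked because its relation is empty. Numbers are represented by constant functions. The equations $f_i(\langle x,y\rangle)=f(\langle 2x+i,2y+i\rangle)$ turn a ranked $f$ into a pair of ranked functions $f_0,f_1$, and each such pair arises in this way. So the usual manipulations of prenex formulas go through in~$\rca$. Up to equivalence, $\plim_n$ is contained in $\plim_{n+1}$ and closed under conjunction and disjunction. For $n\geq 2$, it is closed under $\forall^*$ and under universal quantifiers over numbers and limit functions. Also, $\plim_n$-induction yields induction for negations of $\plim_n$-formulas, by counting down from a counterexample.

\begin{lemma}\label{lem:compare}
The following holds for $n\geq2$.
\begin{enumerate}[label=(\alph*)]
\item Over $\aca$, the classes $\plim_n$ and $\Pi^1_n$ coincide up to equivalence.
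\item Over $\rca$, the principle of $\plim_n$-induction implies $\isig_{n+2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) In $\aca$, limit functions exist as sets. Being ranked is a $\Sigma^1_2$-property, so $\plim_n$-formulas are~$\Pi^1_n$. Conversely, the Kleene normal form theorem writes a $\Pi^1_2$-formula as the claim that a certain tree $\mathcal T_g\subseteq\N^{<\omega}$ is ill founded for every function~$g$. A tree is well founded precisely if its Kleene-Brouwer order is a well order (see~\cite[Section~V.1]{simpson} for both facts). So our formula says that there are no $g$ and ranked~$f$ such that $\prec_f$ contains the Kleene-Brouwer order on~$\mathcal T_g$. This is~$\plim_2$. Further set quantifiers can be replaced by starred ones.

(b) As $\Pi^0_2$-formulas are $\plim_2$, we get~$\isig_2$. Now $\forall b\exists c\forall d\,\theta(a,b,c,d)$ holds precisely if some limit function $g$ satisfies $\forall b\forall d\,\theta(a,b,g(b),d)$, since the least witness is a $\Delta^0_2$-function of~$b$. So $\Pi^0_4$-formulas are~$\plim_2$. Each further number quantifier can be replaced by a starred one.
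\end{proof}

For the next two results, we fix a type $\tau=\langle\sigma_1,\dots,\sigma_r\rangle$ of level $n-1\geq1$ and work in $\rca+\isig_2$.

\begin{proposition}\label{prop:complexity}
Soundness of limit trees of type $\tau$ is a $\plim_n$-property.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:bounded}, a tree $A$ is sound precisely if there are no limit functions $b,X$ and ranked~$f$ with the following properties: $b$ is a branch of~$A$, we have $X=X_b$, the relation $\prec_f$ contains the orders on the rows of~$X$, and all components of~$X$ are sound. The first three conditions are~$\plim_1$. Components of level~$0$ are always sound, as they have no infinite paths. For the other components, soundness is $\plim_{n-1}$ by induction on the type.
\end{proof}

\begin{proposition}\label{prop:complete}
Let $\varphi(k)$ be a $\plim_n$-formula without free variables for limit functions. There is a sequence of preptykes $T_k$ of type~$\tau$ with well founded rows, such that $T_k$ is sound precisely if $\varphi(k)$ holds.
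\end{proposition}
\begin{proof}
We use induction on~$n$ to treat formulas $\varphi(k,p)$ with a tuple $p$ of limit functions. We construct trees $T(k,p)$ of type~$\tau$ that are computable from~$p$ and the set parameters, have their rows ordered by codes, and are sound precisely if $\varphi(k,p)$ holds. Furthermore, $T(k,p)$ will be the increasing union of finite subtrees $T(k,p[j])$ that are computed from $k$ and~$p[j]$, the first of which is trivial. When $p$ is absent, Lemma~\ref{lem:padding} turns these trees into the desired preptykes.

Write $\varphi$ as $\forall^*f\,\neg\psi(k,p,f)$, and fix a component type $\sigma$ of level $n-2$. A \emph{guess} of length $j$ is a pair $\gamma=(s,L)$ of a sequence $s\in\N^j$ and a linear order $L$ on $\{0,\dots,j-1\}$, such that $s(\langle x,y\rangle)=0$ implies $x<_Ly$. We attach a finite argument $X_\gamma$ to it, which is trivial outside the chosen component.
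\begin{itemize}
\item If $n=2$, then $\psi$ has the form $\forall x\,\theta(k,p[x],f[x])$. We only admit guesses with $\theta(k,p[x],s[x])$ for all $x\leq j$. The component of type $\sigma=o$ is~$L$.
\item If $n>2$, let $T'$ be the construction for $\psi$ and~$\sigma$. The component is the tree $T'(k,p[j],s)$, with the elements of~$L$ added as terminal children of the root, below all its other children.
\end{itemize}
Write $\gamma^-$ for the restriction of $\gamma$ to length~$j-1$. Then $X_{\gamma^-}$ is strictly contained in~$X_\gamma$. We view $X_\gamma$ as an enumerated tree, by extending the enumeration of~$X_{\gamma^-}$.

Apart from the root, $T(k,p)$ consists of the pairs $(\gamma,i)$ for nonempty guesses~$\gamma$ and $|X_{\gamma^-}|\leq i<|X_\gamma|$. The sort of $(\gamma,i)$ is given by the restriction of $X_\gamma$ to $\{0,\dots,i-1\}$ and the gap that contains~$i$. The parent is the root if $i=1$, and otherwise whichever of $(\gamma,i-1)$ and $(\gamma^-,i-1)$ is a node. Let $T(k,p[j])$ contain the root and the nodes whose paths only involve codes and lengths below~$j$.

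The limit branches $b$ of $T(k,p)$ correspond to the pairs of a limit function~$f$ and a limit linear order $L$ on $\N$ that extends~$\prec_f$, subject to $\psi(k,p,f)$ if $n=2$. Here $X_b$ consists of $L$ and, if $n>2$, of $T'(k,p,f)$. The latter is ranked, since its rows are ordered by codes. By Proposition~\ref{prop:bounded} and the induction hypothesis, $T(k,p)$ is thus unsound precisely if there is a pair $(f,L)$ such that $L$ is ranked and $\psi(k,p,f)$ holds. Finally, $\prec_f$ has a ranked linear extension precisely if it is ranked, since we can order $\N$ by rank and then by size.
\end{proof}

\section{From fixed points to induction}\label{sect:reversal}

In this section we deduce $\plim_n$-induction from $\fp(\tau)$. We adapt two constructions from~\cite[Sections~4 and~5]{freund-pilot}. The first produces normal ptykes. It is simpler than the original, because we only cut a preptyx at constants.

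For a preptyx~$E$, the value $E(0)$ at the trivial argument consists of the terminal children $c$ of the root. Each of them is also an element of every~$E(X)$. Let $E|c$ be the subtree that consists of the root, its children below~$c$ and their descendants. As a functor, it is given by $(E|c)(X)=\{x\in E(X)\mid x<c\}$.

\begin{lemma}[$\rca$]\label{lem:normalize}
For ptykes $T$ of type $\tau$ and $Q$ of type $\tau\to\tau$, we get a normal ptyx by setting
\begin{equation*}
P(E):=T+1+\sum_{c\in E(0)}\big(Q(E|c)+1\big).
\end{equation*}
From embeddings $\chi:P(E)\to E$ and $\kappa:A+1\to E$, one can compute an embedding $Q(A)+1\to E$.
\end{lemma}
\begin{proof}
An embedding $f:D\to E$ restricts to maps $f^c:D|c\to E|f(c)$. We let $P(f)$ send the summand $c$ to the summand $f(c)$, by means of~$Q(f^c)$. The support of an element of summand~$c$ consists of $c$ and its support with respect to $Q+1$. The support condition holds because $D|c$ is the preimage of $E|f(c)$. For $f\leq g$ we have $f(c)<g(c)$, or $f(c)=g(c)$ and $f^c\leq g^c$. So $P$ is monotone.

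If $E$ is a ptyx, then $E(0)$ is a well order and all $E|c$ are ptykes. Since $\rca$ proves that well ordered sums of well orders are well founded, $P$ is a ptyx. If $f$ is a segment, then it maps $D(0)$ onto an initial segment of $E(0)$, and each $f^c$ is an isomorphism. Hence $P(f)$ is a segment.

Finally, let $c\in E(0)$ be the image of the top element under~$\kappa$. The restriction $A\to E|c$ induces $Q(A)+1\to Q(E|c)+1\to P(E)$, which we compose with~$\chi$.
\end{proof}

To apply the previous sections, we need $\Sigma^0_2$-induction. P.~Uftring~\cite[Theorem~5]{uftring} has shown over $\rca$ that $\Pi^0_2$-induction along a well order $X$ holds precisely if $\alpha^X$ is well founded for every well order~$\alpha$. So $\isig_2$ follows if all finite lexicographic powers of well orders are well founded.

\begin{lemma}[$\rca$]\label{lem:bootstrap}
The principle $\fp(\tau)$ implies $\isig_2$.
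\end{lemma}
\begin{proof}
Given a well order~$\alpha$, apply Lemma~\ref{lem:normalize} to $T=1$ and the lexicographic product $Q(E)(X):=E(0)\times\alpha$. We get a well order $\beta=E(0)$ with an embedding
\begin{equation*}
\chi:2+\sum_{c\in\beta}\big((\beta|c)\times\alpha+1\big)\to\beta.
\end{equation*}
Put $c_0:=\chi(1)$, and let $c_{k+1}$ be the image of the top element of summand~$c_k$. By primitive recursion on sequences, define $h(\langle\rangle):=\chi(0)$ and $h(s^\frown a):=\chi(c_k,(h(s),a))$ for $s\in\alpha^k$. A $\Pi^0_1$-induction shows that $h$ embeds $\alpha^k$ into~$\beta|c_k$.
\end{proof}

With $\isig_2$ we can use effective recursion along~$\N$ (cf.~\cite{uftring}). In our applications, a fixed algorithm transforms each stage into the next and preserves some $\Pi^0_2$-property, such as being a preptyx, an embedding or a segment. One computes indices for the stages. By $\Pi^0_2$-induction, they are total and have the property.

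The second construction turns an implication into a ptyx.

\begin{lemma}[$\rca+\isig_2$]\label{lem:step}
From preptykes $A,B$ of type~$\tau$ one can compute a preptyx $Q$ of type $\tau\to\tau$ and an embedding $B\to Q(A)$. If $B$ has well founded rows, and if $A$ is unbounded or $B$ is sound, then $Q$ is a ptyx.
\end{lemma}
\begin{proof}
Let $A^i$ be the finite subtree of $A$ that is generated by the terminal nodes with code below~$i$. An element of $Q(E)(X)$ consists of a word $t_0a_1\dots a_kt_k\in B(X)$ and an embedding $h:A^k\to E$. We write it as a single sequence, by inserting the values of $h$ on $A^i\setminus A^{i-1}$ before~$t_i$ for $0<i\leq k$, in a fixed order with parents first. As in Definition~\ref{def:words}, the lexicographic order turns $Q$ into a monotone functor. Its supports are given by the letters from $E$ and~$X$. To embed $B$ into $Q(A)$, take $h$ to be the inclusion.

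Suppose that $Q(E)(X)$ contains a descending sequence, for a ptyx~$E$ and a good argument~$X$. All rows of $B$, $E$ and $X$ are well founded. So the letters stabilize, as in the proof of Lemma~\ref{lem:stabilize}. The limit yields a limit embedding $A\to E$, a limit branch $b$ of~$B$, and a limit embedding $X_b\to X$. Hence $A$ is bounded and $B$ is unsound.
\end{proof}

\begin{theorem}[$\rca$]\label{thm:reversal}
If $\tau$ has level $n-1\geq1$, then $\fp(\tau)$ implies $\plim_n$-induction.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:bootstrap} we have $\isig_2$. Assume $\varphi(0)$ and $\forall k(\varphi(k)\to\varphi(k+1))$, and take the preptykes $T_k$ from Proposition~\ref{prop:complete}. Then $T_0$ is a ptyx, by Theorem~\ref{thm:criterion}. If $T_k$ is bounded, then it is sound, and hence so is~$T_{k+1}$. Thus Lemma~\ref{lem:step} yields a sequence of ptykes $Q_k$ with embeddings $T_{k+1}\to Q_k(T_k)$.

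Form $P$ as in Lemma~\ref{lem:normalize}, for $T:=T_0$ and $Q:=\sum_{k\in\N}Q_k$. By $\fp(\tau)$, there is a ptyx $E$ with an embedding $P(E)\to E$. It restricts to $\kappa_0:T_0+1\to E$. From an embedding $\kappa_k:T_k+1\to E$ we compute
\begin{equation*}
\kappa_{k+1}:T_{k+1}+1\to Q_k(T_k)+1\to Q(T_k)+1\to E.
\end{equation*}
By effective recursion, $\kappa_k$ exists for all~$k$. So each $T_k$ is bounded and hence sound, which means that $\varphi(k)$ holds.
\end{proof}

\section{Constructing fixed points}\label{sect:construction}

In this section we prove the converse implication and deduce the main theorem.

Let $\tau$ have level $n-1\geq1$, and let $P$ be a ptyx of type $\tau\to\tau$. For the following two lemmas we work in $\rca$ with $\plim_n$-induction, which provides $\isig_4$ by Lemma~\ref{lem:compare}. As in~\cite[Section~6]{freund-pilot}, effective recursion yields preptykes
\begin{equation*}
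A_0:=0,\qquad A_{k+1}:=P(A_k)
\end{equation*}
and embeddings $\nu_k:A_k\to A_{k+1}$ with $\nu_{k+1}=P(\nu_k)$.

\begin{lemma}\label{lem:iterates-bounded}
Each $A_k$ is bounded.
\end{lemma}
\begin{proof}
If $f$ is a limit embedding of $A_k$ into a ptyx~$B$, we can compute $P(f)$ with $f$ as an oracle. This is a limit embedding of $A_{k+1}$ into the ptyx~$P(B)$. So boundedness passes from $A_k$ to~$A_{k+1}$.

Let $R(j)$ state that the disjoint union of the orders on the rows of $A_0,\dots,A_j$ is ranked. This is the negation of a $\plim_2$-formula, and it holds for $j=0$. Given~$K$, induction yields a $j\leq K$ with $R(j)$, such that $j=K$ holds or $R(j+1)$ fails. For $k\leq j$, Proposition~\ref{prop:bounded} shows that $A_k$ is bounded precisely if it is sound. By Proposition~\ref{prop:complexity}, we can thus use $\plim_n$-induction to see that $A_j$ is bounded. Then $A_{j+1}$ is bounded and hence ranked. By adding two well orders we get $R(j+1)$. So we must have~$j=K$.
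\end{proof}

\begin{lemma}\label{lem:iterates-ptykes}
Each $A_k$ is a ptyx.
\end{lemma}
\begin{proof}
We already know that each $A_k$ is sound. By Theorem~\ref{thm:criterion}, it remains to consider the rows. Let $Z$ be any set that computes $P$ and the sequence of the~$A_k$. It suffices to show that no row of any $A_k$ contains a $Z$-computable descending sequence. This is a $\Pi^0_3$-property of~$k$, so we may use induction. The case $k=0$ is trivial.

Assume that the property holds for $k$ and fails for $k+1$. Theorem~\ref{thm:criterion} yields a good argument $X$ and a descending sequence in $A_{k+1}(X)\cong P(A_k,X)$, both computable from~$Z$. The rows of $P$ and $X$ are well founded, and those of $A_k$ contain no $Z$-computable descending sequence. By Lemma~\ref{lem:stabilize}, there is a limit branch $b$ of~$P$ with a limit embedding of $X_b$ into $(A_k,X)$. Since $A_k$ is bounded, so is~$X_b$. Hence $P$ is unsound, which contradicts Theorem~\ref{thm:criterion}.
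\end{proof}

\begin{theorem}\label{thm:main}
For any $n\geq2$ and any type $\tau$ of level $n-1$, the following are equivalent over~$\rca$:
\begin{enumerate}[label=(\roman*)]
\item $\plim_n$-induction holds,
\item for each normal ptyx $P$ of type $\tau\to\tau$, there is a ptyx $E\cong P(E)$,
\item $\fp(\tau)$ holds, i.\,e., each such $P$ admits an embedding $P(E)\to E$ for a ptyx~$E$.
\end{enumerate}
In~(ii) one can take $E$ to be the direct limit of the iterates $P^k(0)$.
\end{theorem}
\begin{proof}
Clearly (ii) implies~(iii), which implies~(i) by Theorem~\ref{thm:reversal}. Assume~(i). Let $E$ be the direct limit of the trees~$A_k$, with embeddings $\mu_k:A_k\to E$. It exists as the quotient of the disjoint union by a decidable equivalence relation. Each finite subtree of~$E$ lies in the range of some~$\mu_k$. By the support condition, the ranges of the maps $P(\mu_k)$ cover~$P(E)$. So $P(E)$ is a direct limit of the trees $A_{k+1}$, which gives $E\cong P(E)$.

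The embedding $\nu_0$ is a segment, as $A_0$ has empty values. Normality and $\Pi^0_2$-induction show that all $\nu_k$ are segments. Then so are their finite compositions, and hence all~$\mu_k$. Now consider a descending sequence in $E(X)$, for a good argument~$X$. Its first member comes from some $A_k(X)$. Since $\mu_k$ is a segment, so do all members. Their preimages contradict Lemma~\ref{lem:iterates-ptykes}.
\end{proof}

Each statement in the theorem implies~$\isig_2$. By Lemma~\ref{lem:monotone}, the theorem thus remains true if $P$ is not required to be monotone. For $\tau=\delta$, it therefore applies to the normal $2$-ptykes exactly as they are defined in~\cite{freund-pilot}. With Lemma~\ref{lem:compare}(a) we get the following.

\begin{corollary}\label{cor:aca}
Over $\aca$, statements (ii) and (iii) of Theorem~\ref{thm:main} are equivalent to $\Pi^1_n$-induction along~$\N$. Hence the principles $\fp(\tau)$ for all types of positive level are together equivalent to full second order induction.
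\end{corollary}

\section{The base theory and the normality condition}\label{sect:optimal}

In this final section, we determine the $\Pi^1_1$-consequences of the fixed point principles. We then show that Corollary~\ref{cor:aca} fails over~$\wkl$, and that normality cannot be relaxed.

\begin{theorem}\label{thm:conservative}
If $\tau$ has level $n-1\geq1$, then $\rca+\fp(\tau)$ is a $\Pi^1_1$-conservative extension of $\rca+\isig_{n+2}$.
\end{theorem}
\begin{proof}
It is an extension by Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}(b). Consider a model of $\rca+\isig_{n+2}$ in which a set~$Z$ is a counterexample to some $\Pi^1_1$-sentence. This remains so if we keep only the sets that are $\Delta^0_1$-definable from~$Z$. In the new model, set quantifiers can be replaced by quantifiers over indices. Being an index of a limit function or of a well order is $\Pi^0_3$ in~$Z$. For such indices, the $\plim_1$-formulas and the condition on a rank function are~$\Pi^0_2$. So being ranked is~$\Sigma^0_4$, and $\plim_2$-formulas are~$\Pi^0_4$. Inductively, $\plim_n$-formulas are $\Pi^0_{n+2}$. Hence the model satisfies $\plim_n$-induction and therefore $\fp(\tau)$.
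\end{proof}

The next lemma is a statement of classical computability theory.

\begin{lemma}\label{lem:order}
For each low set $H$, there is a computable linear order~$\alpha$ that admits a $\Delta^0_2$-embedding $\Q\to\alpha$ and has no $H$-computable descending sequence.
\end{lemma}
\begin{proof}
Let $V_e$ be the $e$-th subset of $\N^{<\omega}$ that is computably enumerable in~$H$. Let $\sigma_e$ be the lexicographically least sequence of length $3e+1$ that has an extension in~$V_e$, if there is one. The jump of $H$ can decide whether $\sigma_e$ exists and find it entry by entry. So there is a $\Delta^0_2$-function $h=\lim_sh_s$ with $h(e)\neq\sigma_e(3e)$ whenever $\sigma_e$ exists. Let $\alpha$ be the Kleene-Brouwer order on the computable tree of all $\sigma\in\N^{<\omega}$ with
\begin{equation*}
h_s(e)=\sigma(3e)\quad\text{whenever $3e+1<|\sigma|$ and $\sigma(3e+1)\leq s\leq|\sigma|$}.
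\end{equation*}
Every branch $b$ satisfies $b(3e)=h(e)$ for all~$e$. An $H$-computable descending sequence would converge to a branch~$b$ and have some range~$V_e$. This gives $\sigma_e=b[3e+1]$, against the choice of~$h$.

Let $m(e)$ be the least stage from which $h_s(e)$ is constant. The words $w\in\{0,2\}^*1$ form a copy of~$\Q$ in the lexicographic order. We embed it into~$\alpha$ by mapping $w$ to the concatenation of the triples $\langle h(e),m(e),w(e)\rangle$ for $e<|w|$.
\end{proof}

\begin{theorem}\label{thm:model}
There is a model of $\wkl$ that satisfies $\fp(\tau)$ for all types $\tau$ of positive level and does not satisfy $\Pi^1_1$-induction.
\end{theorem}
\begin{proof}
Consider the sets $H$ such that each column $H_k$ is a $\{0,1\}$-valued function that is diagonally noncomputable relative to the join $H_{<k}$ of the earlier columns. They form a nonempty $\Pi^0_1$-class. By the low basis theorem~\cite{jockusch-soare}, we can fix a low member~$H$. Then $H_k$ is not computable from~$H_{<k}$, and $H_{<k+1}$ computes a branch of each infinite $H_{<k}$-computable binary tree. Take $\alpha$ as in Lemma~\ref{lem:order}. Since $H$ is arithmetically definable, all these facts hold in a nonstandard model $\mathcal N$ of true first order arithmetic.

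Expand $\mathcal N$ by the sets that are computable, in the sense of~$\mathcal N$, from $H_{<k}$ for some standard~$k$. The resulting structure $\mathcal M$ satisfies~$\wkl$, and $\alpha$ is a well order in~$\mathcal M$. By lowness, the limit functions of $\mathcal M$ are exactly the $\Delta^0_2$-functions of~$\mathcal N$. Each limit linear order has a limit embedding into~$\Q$ and hence into~$\alpha$. So a limit relation is ranked in $\mathcal M$ precisely if it has a linear extension that is $\Delta^0_2$ in~$\mathcal N$. It follows that each $\plim_n$-formula with parameters from $\mathcal M$ is equivalent to a first order formula with parameters from~$\mathcal N$. Thus $\mathcal M$ satisfies $\plim_n$-induction for all~$n$, and Theorem~\ref{thm:main} applies.

On the other hand, $H_k$ lies in $\mathcal M$ precisely if $k$ is standard. So the standard cut is $\Sigma^1_1$-definable in~$\mathcal M$. Hence $\Sigma^1_1$-induction fails, and so does the equivalent principle of $\Pi^1_1$-induction.
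\end{proof}

Freund observed that $D\mapsto D+1$ has no dilator as a fixed point~\cite[Example~4.4]{freund-pilot}. The same obstruction can be extracted from any failure of normality.

\begin{proposition}[$\rca+\isig_2$]\label{prop:normality}
If a ptyx $P$ of type $\tau\to\tau$ is not normal, then there is a normal ptyx $Q$ such that no ptyx $E$ admits an embedding $Q(P(E))\to E$.
\end{proposition}
\begin{proof}
By assumption, there are a segment $f:D\to F$, a proper argument~$X$ and elements $x\in P(D)(X)$ and $y<P(f)(x)$, such that $y$ is not in the range of~$P(f)$. Replace $F$ and $X$ by finite proper subtrees that contain the relevant supports, and $D$ by the preimage of the new functor~$F$. So we may assume that $D$, $F$ and $X$ are finite and that $f$ is an inclusion. The words whose last letter lies outside~$D$ form a finite preptyx $B$ with $F=D+B$. Finite preptykes are ptykes, by Theorem~\ref{thm:criterion}. Thus
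\begin{equation*}
Q(E):=D+\sum_{i\in E(X)}B
\end{equation*}
defines a ptyx, which is clearly normal.

Suppose that $Q(P(E))$ embeds into a ptyx~$E$, and consider the well order $\beta:=P(E)(X)$. For $i\in\beta$, let $f_i:F\to Q(P(E))$ be the identity on~$D$ and map $B$ to summand~$i$. For $i<j$ we have $f_i\leq f_j$. The two maps send the support of $y$ to different subtrees, since this support is not contained in~$D$. Hence the elements $P(f_i)(y)$ increase strictly with~$i$. They all lie below the image of~$x$, which does not depend on~$i$. We obtain embeddings
\begin{equation*}
\beta+1\to P(Q(P(E)))(X)\to P(E)(X)=\beta.
\end{equation*}
If we iterate their composition on the top element, we get a descending sequence in~$\beta$, which is impossible.
\end{proof}

Normal ptykes are closed under composition. In the presence of $\fp(\tau)$, a ptyx $P$ of type $\tau\to\tau$ with $\tau$ of positive level is therefore normal if, and only if, $Q\circ P$ has a ptyx as a fixed point for every normal ptyx~$Q$.

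\begin{thebibliography}{99}

\bibitem{belanger}
D.~R. Belanger, \emph{Conservation theorems for the cohesiveness principle}, arXiv:2212.13011.

\bibitem{buriola}
G.~Buriola, G.~Cozzi, A.~Dammrau and A.~Freund, \emph{Well-ordering principles over recursive comprehension}, arXiv:2610.26336.

\bibitem{freund-single}
A.~Freund, \emph{How strong are single fixed points of normal functions?}, J. Symb. Log. \textbf{85} (2020), 709--732.

\bibitem{freund-note}
A.~Freund, \emph{A note on ordinal exponentiation and derivatives of normal functions}, Math. Log. Q. \textbf{66} (2020), 326--335.

\bibitem{freund-pilot}
A.~Freund, \emph{Well ordering principles and $\Pi^1_4$-statements: a pilot study}, J. Symb. Log. \textbf{86} (2021), 709--745. Numbering as in arXiv:2006.12111.

\bibitem{freund-zoo}
A.~Freund, \emph{Dilators and the reverse mathematics zoo}, arXiv:2404.06872.

\bibitem{freund-rathjen}
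A.~Freund and M.~Rathjen, \emph{Derivatives of normal functions in reverse mathematics}, Ann. Pure Appl. Logic \textbf{172} (2021), article no.~102890.

\bibitem{girard-pi2}
J.-Y. Girard, \emph{$\Pi^1_2$-logic, part~1: Dilators}, Ann. Math. Logic \textbf{21} (1981), 75--219.

\bibitem{girard87}
J.-Y. Girard, \emph{Proof theory and logical complexity, volume~1}, Bibliopolis, Napoli, 1987.

\bibitem{girard-book2}
J.-Y. Girard, \emph{Proof theory and logical complexity, volume~2}, manuscript, 1982.

\bibitem{girard-normann}
J.-Y. Girard and D.~Normann, \emph{Embeddability of ptykes}, J. Symb. Log. \textbf{57} (1992), 659--676.

\bibitem{girard-ressayre}
J.-Y. Girard and J.-P. Ressayre, \emph{\'El\'ements de logique $\Pi^1_n$}, Recursion theory, Proc. Sympos. Pure Math., vol.~42, Amer. Math. Soc., 1985, pp.~389--445.

\bibitem{hajek-pudlak}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of first-order arithmetic}, Springer, Berlin, 1993.

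\bibitem{hirst}
J.~L. Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Ann. Pure Appl. Logic \textbf{66} (1994), 1--18.

\bibitem{jeon}
H.~Jeon, \emph{Martin's measurable dilator}, arXiv:2503.12713.

\bibitem{jockusch-soare}
C.~G. Jockusch and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. \textbf{173} (1972), 33--56.

\bibitem{simpson}
S.~G. Simpson, \emph{Subsystems of second order arithmetic}, second ed., Cambridge University Press, 2009.

\bibitem{uftring}
P.~Uftring, \emph{Weak and strong versions of effective transfinite recursion}, Ann. Pure Appl. Logic \textbf{174} (2023), article no.~103232.

\end{thebibliography}

\end{document}
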